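\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\qq}{\langle\bar{q}q\rangle}
\newcommand{\GG}{\langle a G^2\rangle}
\newcommand{\GeV}{\,{\rm GeV}}

\begin{document}

\centerline{\LARGE\bf The four-quark condensate in {\boldmath $\tau$}-decay}
\vspace{2mm}
\centerline{\LARGE\bf without factorization and the value of {\boldmath $\alpha_s(m_\tau^2)$}}
\vspace{10mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The dimension 6 term $O_6$ of the $V+A$ polarization operator is the leading power correction
to hadronic $\tau$-decay. It is usually estimated by factorization or fitted together with
$\alpha_s$, and the competing determinations of $\alpha_s(m_\tau^2)$ require very different
values of it. A sum rule is derived which expresses $O_6$, at leading order in its coefficient
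function, through the Borel transforms of meson correlators. No factorization is used.
The sum rule reproduces the known one-loop anomalous dimensions. Positivity of the spectral
functions turns it into lower and upper bounds which need no $\tau$-decay data and no model
of the spectrum. Under a stated assumption on the terms of dimension $D\ge 8$, the bounds are
$O_6\ge(0.5\pm2.5)\times10^{-3}\GeV^6$ and $O_6\le(5.7\pm3.4)\times10^{-3}\GeV^6$.
The lower bound disfavors the value $O_6\approx-10\times10^{-3}\GeV^6$ that follows from fits
with a model of duality violation. A single published moment of the ALEPH spectral function
then gives $\alpha_s(m_\tau^2)=0.324^{+0.013}_{-0.010}$, with no fitted nonperturbative parameter.
\end{abstract}

\centerline{PACS: 13.35.D, 11.55.H, 12.38}

\section{Introduction}

Geshkenbein, Ioffe and Zyablyuk \cite{GIZ} compared the ALEPH data on hadronic $\tau$-decay
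with the operator product expansion (OPE) in the complex $q^2$-plane. They obtained
$\alpha_s(m_\tau^2)=0.355\pm0.025$ from the hadronic branching ratio. The main nonperturbative
input was the $D=6$ term of the $V+A$ correlator. It was taken from the factorization
hypothesis \cite{SVZ}:
\be
O_6=(1.3\pm0.5)\times10^{-3}\GeV^6 .
\label{o6giz}
\ee
As noted in \cite{GIZ}, this small number is what remains after two large terms cancel,
so it is sensitive to any violation of factorization.

Since then the data have been updated \cite{ALEPH} and the $\alpha_s^4$ correction has been
computed \cite{BCK}. The contour-improved series used in \cite{GIZ} was found not to match the
standard OPE \cite{HR}, so we work in fixed-order perturbation theory. The nonperturbative part
remains in dispute. Pich and Rodr\'\i guez-S\'anchez \cite{PR16,PR22} fit the lowest
condensates, omit the highest ones, and find $\alpha_s(m_\tau^2)=0.320\pm0.012$.
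Boito et al.\ fit a model of duality violation and find $0.308\pm0.008$ \cite{B21}
and, with more data, $0.298\pm0.010$ \cite{B25}.

This disagreement can be stated in terms of $O_6$. The vector channel fits of \cite{B21}
give values such as $O_6^V=-(6.8\pm1.2)\times10^{-3}\GeV^6$. Together with
$O_6^{V-A}=-(3.6\pm1.0)\times10^{-3}\GeV^6$ \cite{GPR} this means
\be
O_6=2O_6^V-O_6^{V-A}=-(10.0\pm2.6)\times10^{-3}\GeV^6 ,
\label{o6dv}
\ee
where correlations are ignored. We shall see in Section 7 that the difference between
(\ref{o6giz}) and (\ref{o6dv}) shifts $\alpha_s(m_\tau^2)$ from $0.321$ to $0.306$.
Large condensates were criticized in \cite{PR22} as unnatural. To decide the question one needs
information on $O_6$ that comes neither from the same data nor from factorization.
The purpose of this paper is to obtain it.

The idea that a product of two colorless currents at one point is a spectral integral is old.
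It was used to test factorization in \cite{SVZ,NSVVZ,CP}. The closest work is
\cite{DG,KPR,BGP}, where the chirality violating operators of the $V-A$ correlator were
related to spectral integrals, including scalar ones after a Fierz transformation.
The spectral functions there are differences and have no definite sign.
The inequalities we use are of the classical Chebyshev--Markov type \cite{KN}, and positivity
has been applied to quark masses in \cite{LRT}. What is new, to our knowledge, is the sum rule
for the chirality conserving operator of the $V+A$ correlator, the fact that nearly all channels
enter it with one sign, and the resulting bounds.

We consider QCD with three massless flavors and write $a=\alpha_s/\pi$, $Q^2=-q^2$.
For a Dirac matrix $\Gamma$ introduce the flavor octet and singlet currents
\be
J^8=\bar u\Gamma d\, ,\qquad J^1=(\bar u\Gamma u+\bar d\Gamma d+\bar s\Gamma s)/\sqrt3\, ,
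\ee
where $\Gamma=1,\,i\gamma_5,\,\gamma_\mu,\,\gamma_\mu\gamma_5$ for $S,P,V,A$.
The polarization operators are
\bea
i\!\int e^{iqx}\langle TJ(x)J(0)^\dagger\rangle\,dx&=&\Pi(q^2)\, ,\nonumber\\
i\!\int e^{iqx}\langle TJ_\mu(x)J_\nu(0)^\dagger\rangle\,dx&=&
(q_\mu q_\nu-g_{\mu\nu}q^2)\,\Pi^{(1)}(q^2)+q_\mu q_\nu\,\Pi^{(0)}(q^2)\, .
\eea
All spectral functions $\rho={\rm Im}\,\Pi/\pi$ are nonnegative. By $\rho_{V,A}$ we mean the
spin-1 parts. At $s>0$ only the singlet axial current has a spin-0 part, which is due to the
anomaly and is denoted by $\rho_0$. In the parton model
\be
\rho_{S+P}=3s\rho_V=3s\rho_A=\kappa s\, ,\qquad \kappa=\frac{3}{4\pi^2}\, .
\label{parton}
\ee
As in \cite{GIZ}, $O_D$ is the coefficient of $1/Q^D$ in the octet $V+A$ correlator
$\Pi^{(1)}+\Pi^{(0)}$.

\section{The operator $O_6$ and colorless currents}

By flavor symmetry, the vacuum average of two colorless currents at one point has the form
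\be
\langle(\bar q_i\Gamma q_j)(\bar q_k\Gamma q_l)\rangle
=c_\Gamma\,\delta_{il}\delta_{jk}+d_\Gamma\,\delta_{ij}\delta_{kl}\, ,
\ee
with Lorentz indices contracted. The octet product $\langle J^8J^{8\dagger}\rangle$ equals
$c_\Gamma$, and the singlet product equals $Z_\Gamma=c_\Gamma+3d_\Gamma$. A tilde marks the
same quantities with color matrices $\lambda^a$ inserted in both currents. We also put
\be
Y=8c_{S+P}+Z_{S+P}\, ,\qquad C=c_{V+A}\, ,\qquad \tilde C=\tilde c_{V+A}\, .
\ee
In this notation the leading order result of \cite{SVZ}, before factorization, is
\be
O_6=-2\pi\alpha_s\left(\tilde C+\frac49\,\tilde Z_V\right).
\label{o6svz}
\ee

The color matrices are removed by
$\lambda^a_{\alpha\beta}\lambda^a_{\gamma\delta}
=2\delta_{\alpha\delta}\delta_{\beta\gamma}-\frac23\delta_{\alpha\beta}\delta_{\gamma\delta}$.
In the first term we make the Fierz transformation, which for anticommuting fields is
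\be
V\to F(V)=-S-P+\tfrac12(V+A)\, ,\qquad A\to F(A)=S+P+\tfrac12(V+A)\, .
\ee
It also interchanges the two flavor structures. Hence
\be
\tilde c_\Gamma=2d_{F(\Gamma)}-\tfrac23c_\Gamma\, ,\qquad
\tilde d_\Gamma=2c_{F(\Gamma)}-\tfrac23d_\Gamma\, .
\ee
With $d=(Z-c)/3$ and $3c+d=(8c+Z)/3$ this gives
\bea
\tilde C&=&\tfrac23(Z_V+Z_A)-\tfrac43C\, ,\nonumber\\
\tilde Z_V&=&-\tfrac23Y+\tfrac83C+\tfrac13(Z_A-Z_V)\, ,\label{fierz}\\
\tilde Z_A&=&\tfrac23Y+\tfrac83C-\tfrac13(Z_A-Z_V)\, .\nonumber
\eea
Substitution into (\ref{o6svz}) leads to
\be
O_6=\frac{4\pi\alpha_s}{27}\,W\, ,\qquad W=4Y+2C-7Z_V-11Z_A\, .
\label{o6w}
\ee

Factorization corresponds to $Y=3\qq^2$, $C=0$ and $Z_A=-Z_V=\qq^2/3$. Then (\ref{o6w}) gives
$\frac{128}{81}\pi\alpha_s\qq^2$, the expression used in \cite{GIZ}.

The quantities $Y,C,Z_V,Z_A$ span the vacuum averages of all chirally invariant, parity even
four-quark operators. Two of these are of the type $LL+RR$ and two of the type $LR$.
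Radiative corrections to the four-quark part of $O_6$ therefore only change the four
coefficients in (\ref{o6w}) by terms of order $a$.

\section{The sum rule for $O_6$}

Separate the two currents in each term of $W$ by a space-like distance $x$ and call the result
$W(x)$. The currents are renormalized at a scale $\mu$. In the K\"all\'en--Lehmann
representation a state of mass squared $s$ contributes through the free propagator
\be
\frac{\sqrt s\,K_1(\sqrt s\,x)}{4\pi^2x}
=\frac1{16\pi^2}\int_0^\infty dM^2\,e^{-s/M^2-M^2x^2/4}\, .
\label{prop}
\ee
Its weight is $\rho$ for $S$ and $P$. For $V$ and $A$ the contraction of indices gives the weight
$-3s\rho$, with the additional term $s\rho_0$ in the singlet axial channel. The vacuum state
contributes $3\qq^2$ to $Z_S$. Collecting the terms by sign, we define
\bea
\sigma_+(s)&=&32\rho^8_{S+P}+4\rho^1_{S+P}+21s\rho^1_V+33s\rho^1_A\, ,\nonumber\\
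\sigma_-(s)&=&6s\rho^8_{V+A}+11s\rho_0\, ,\label{sigma}\\
B_\pm(M^2)&=&\int_0^\infty\sigma_\pm(s)\,e^{-s/M^2}ds\, ,\qquad B=B_+-B_-\, .\nonumber
\eea
Both $\sigma_\pm$ are nonnegative. In the parton model $\sigma_+=54\kappa s$ and
$\sigma_-=4\kappa s$, so the negative part is small. Positivity allows us to interchange the
integrations, and we obtain the exact representation
\be
W(x)=12\qq^2+\frac1{16\pi^2}\int_0^\infty dM^2\,B(M^2)\,e^{-M^2x^2/4}\, .
\label{wx}
\ee

At $M^2\ge\mu^2$ we write the OPE of the Borel transforms as
\be
B_\pm=B_\pm^{(0)}+B_\pm^{(4)}+B_\pm^{(6)}+r_\pm\, ,\qquad r=r_+-r_-\, .
\label{opeb}
\ee
Here $B^{(D)}$ is $M^{4-D}$ times a series in $a(\mu^2)$ whose coefficients are polynomials in
$l=\ln(M^2/\mu^2)$. The remainder $r_\pm=O(M^{-4})$ contains everything else: operators with
$D\ge8$, instantons and duality violation. The $D=6$ term starts at order $\alpha_s$.
At this order $B^{(6)}=c_6/M^2$, where $c_6$ is $\alpha_s$ times a combination of four-quark
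condensates.

Now split the integral (\ref{wx}) at $M^2=\mu^2$ and let $x\to0$. Below $\mu^2$ the function $B$
is bounded, so the exponential can be replaced by 1. The same holds for $r$ above $\mu^2$,
since $r$ is integrable. The other terms are integrated with
\bea
\int_{\mu^2}^\infty dM^2\,M^{2\nu}e^{-M^2x^2/4}&=&
\Gamma(\nu+1)\left(\frac4{x^2}\right)^{\nu+1}-\frac{\mu^{2\nu+2}}{\nu+1}+O(x^2)\, ,
\label{mellin}\\
\int_{\mu^2}^\infty\frac{dM^2}{M^2}\,e^{-M^2x^2/4}&=&\ln\frac{4}{\mu^2x^2}-\gamma_E+O(x^2)\, .
\nonumber
\eea
Powers of $l$ are obtained by differentiation in $\nu$. At $\nu=2$ and $\nu=0$ the first term of
(\ref{mellin}) gives $x^{-6}$ and $x^{-2}$ times logarithms. These are the unit operator and the
gluonic condensate in the OPE of $W(x)$. The second term is minus the integral of the same power
from $0$ to $\mu^2$. Thus the term of order $x^0$ in $W(x)$ is
\be
12\qq^2+\frac1{16\pi^2}\left[\,I+c_6\left(\ln\frac4{\mu^2x^2}-\gamma_E\right)\right],
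\label{x0}
\ee
\be
I=\int_0^{\mu^2}\!dM^2\left[B-B^{(0)}-B^{(4)}\right]+\int_{\mu^2}^\infty\!dM^2\,r\, .
\label{defi}
\ee

On the other hand, the $x^0$ term in the OPE of $W(x)$ is the local average $W$ at the scale
$\mu$, plus $D=6$ condensates with coefficients that vanish as $\alpha_s\to0$. The latter are
four-quark operators multiplied by $\alpha_s$, and $g^3G^3$ with a two-loop coefficient.
In $O_6$ they are of the same order as the radiative corrections omitted in (\ref{o6svz}),
and so is the term with $c_6$. Comparing with (\ref{x0}) and using (\ref{o6w}), we arrive at
the sum rule
\be
O_6=\frac{16}9\,\pi\alpha_s\qq^2+\frac{\alpha_s}{108\pi}\left\{
\int_0^{\mu^2}\!dM^2\left[B-B^{(0)}-B^{(4)}\right]+\int_{\mu^2}^\infty\!dM^2\,r\right\}.
\label{main}
\ee
It has the same accuracy as (\ref{o6svz}).

The OPE was used only at $M^2\ge\mu^2$. The integral of $B^{(0)}+B^{(4)}$ below $\mu^2$ is a
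short notation for the second term of (\ref{mellin}) and is taken term by term. The resulting
series is asymptotic. Its ambiguity is the usual one of a chirality conserving condensate, and it
cancels against that of the perturbative series in an observable. We truncate both series at
fixed order and assign a truncation error to each.

Equation (\ref{main}) shows how much factorization assumes. The Goldstone bosons contribute
\be
\sigma_+(s)\supset32R\,\delta(s)\, ,\qquad R=4\qq^2/f_\pi^2\, ,\qquad f_\pi=130\ {\rm MeV}.
\label{pole}
\ee
The ratio of their contribution in (\ref{main}) to the first term is $2\mu^2/(3\pi^2f_\pi^2)$,
which is 6 at $\mu^2=1.5\GeV^2$. The $20$--$30\%$ accuracy suggested in \cite{GIZ} would require
the rest of the integral to cancel this contribution to about $5\%$.

\section{The check of the sum rule by renormalization group}

The sum rule predicts the $\mu$-dependence of $O_6$ from tree-level coefficients alone.
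This can be compared with the one-loop calculation \cite{LSC,AC} (see also \cite{BHJ}).

Apart from the renormalization of the currents, (\ref{defi}) gives $dI/d\ln\mu^2=c_6$.
The $S$ and $P$ currents scale as the inverse quark mass, which adds $2a\cdot4Y$. So
\be
\frac{dW}{d\ln\mu^2}=8aY+\frac{c_6}{16\pi^2}\, .
\label{rg1}
\ee
Besides (\ref{o6svz}) we need the following tree-level $D=6$ terms \cite{SVZ,RRY}:
\bea
Q^4\,\Pi^{8}_{S+P}\, ,\ Q^4\,\Pi^{1}_{S+P}&\supset&o_S=\tfrac43\pi\alpha_s\tilde Z_V\, ,\nonumber\\
Q^6\,\Pi^1_V&\supset&o_V=-\pi\alpha_s\left(2\tilde Z_A+\tfrac49\tilde Z_V\right),\\
Q^6\,\Pi^1_A&\supset&o_A=-\pi\alpha_s\left(2\tilde Z_V+\tfrac49\tilde Z_V\right).\nonumber
\eea
The tensor operators cancel in $S+P$. A term $o/Q^4$ in $\Pi$ gives $o/M^2$ in
$\int\rho\,e^{-s/M^2}ds$, and a term $o/Q^6$ gives $-o/M^2$ in $\int s\rho\,e^{-s/M^2}ds$.
Then from (\ref{sigma})
\be
c_6=36o_S-21o_V-33o_A+6O_6
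=\pi\alpha_s\left(\tfrac{398}3\tilde Z_V+42\tilde Z_A-12\tilde C\right).
\ee
Inserting (\ref{fierz}) into (\ref{rg1}), we find
\be
\frac{dW}{d\ln\mu^2}=\frac a{18}\left(76Y+542C-43Z_V+25Z_A\right).
\ee
With $d\ln\alpha_s/d\ln\mu^2=-9a/4$ the prediction is
\be
\frac{dO_6}{d\ln\mu^2}=\frac{\pi\alpha_s a}{243}\left(-172Y+922C+481Z_V+941Z_A\right).
\label{rg2}
\ee

The one-loop result is given in eqs.~(18)--(20) of \cite{AC}. After adding $V$ and $A$,
its logarithmic term reads in our notation
\be
\pi\alpha_sa\,\ln\frac{Q^2}{\mu^2}\left(\frac{131}{81}\tilde Z_V+\frac59\tilde Z_A
+\frac72\tilde C+\frac83C+\frac{32}{27}Z_A\right).
\label{aclog}
\ee
By (\ref{fierz}), the coefficient of the logarithm in (\ref{aclog}) equals (\ref{rg2}) for each of
the four independent condensates. This tests the weights in (\ref{sigma}) and the sign and
normalization of the integral in (\ref{main}).

After factorization (\ref{rg2}) gives the factor $1-\frac{17}{18}a\ln(Q^2/\mu^2)$, in agreement
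with \cite{AC}. The same logarithm is printed in \cite{GIZ} with the opposite sign.

\section{Restrictions from positivity}

The OPE does not give $B_\pm$ at $M^2<\mu^2$. But these functions are Laplace transforms of
positive measures, so their integrals are restricted by their behavior at $M^2=\mu^2$.
With $y=s/\mu^2$ we have
\be
\int_0^{\mu^2}\!dM^2e^{-s/M^2}=\mu^2e^{-y}\varphi(y)\, ,\qquad
\varphi(y)=1-ye^yE_1(y)=\int_0^\infty\frac{v\,e^{-v}\,dv}{v+y}\, .
\ee
Let $P_L$ be the tangent to $\varphi$ at $y=2$. Let $P_U$ be the parabola which equals $\varphi$
at $y=0$ and touches it at $y=3$. From $e^2E_1(2)=0.361329$ and $e^3E_1(3)=0.262084$ one gets
\be
P_L=0.44531-0.08399\,y\, ,\qquad P_U=1-0.47583\,y+0.07125\,y^2 .
\ee
The same interpolation applied to $1/(v+y)$ under the integral gives, for all $y\ge0$,
\bea
\varphi-P_L&=&(y-2)^2\int_0^\infty\frac{v\,e^{-v}\,dv}{(v+2)^2(v+y)}\ \ge0\, ,\nonumber\\
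P_U-\varphi&=&y(y-3)^2\int_0^\infty\frac{e^{-v}\,dv}{(v+3)^2(v+y)}\ \ge0\, .
\label{ineq}
\eea
The points 2 and 3 are the optimal ones for $\sigma\propto s$. The inequalities hold for any
spectrum.

For a function $f$ of $t=1/M^2$, let $P[f]$ be obtained from the polynomial $P$ by replacing
$y^n$ with $(-t)^nd^nf/dt^n$ at $t=1/\mu^2$. Then $P[B_\pm]=\int\sigma_\pm e^{-y}P(y)\,ds$.
We integrate (\ref{ineq}) with $\sigma_\pm e^{-y}$, keeping the known pole (\ref{pole}) in the
lower bound for $B_+$:
\bea
P_L[B_+]+32R\,(1-P_L(0))\ \le&\displaystyle\frac1{\mu^2}\int_0^{\mu^2}\!B_+\,dM^2&\le\ P_U[B_+]\, ,
\nonumber\\
P_L[B_-]\ \le&\displaystyle\frac1{\mu^2}\int_0^{\mu^2}\!B_-\,dM^2&\le\ P_U[B_-]\, .
\label{exact}
\eea
These inequalities are exact, and their outer parts contain $B_\pm$ only at $M^2=\mu^2$,
where (\ref{opeb}) applies.

Let us insert (\ref{exact}) into (\ref{main}). A term $(M^2/\mu^2)^\nu l^k$ of $B^{(0)}$ or
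$B^{(4)}$, together with its subtraction, contributes $\mu^2d^kg/d\nu^k$, where $g$ is one of
\bea
g_L(\nu)&=&0.44531-0.08399\,\nu-\frac1{\nu+1}\, ,\nonumber\\
g_U(\nu)&=&1-0.47583\,\nu+0.07125\,\nu(\nu+1)-\frac1{\nu+1}\, .
\eea
At $\nu=2$ the derivatives of order $k=0,\ldots,4$ are
\bea
g_L:&&-0.05599\, ,\quad 0.02713\, ,\quad -2/27\, ,\quad 2/27\, ,\quad -8/81\, ;\nonumber\\
g_U:&&0.14250\, ,\quad -0.00847\, ,\quad 0.06843\, ,\quad 2/27\, ,\quad -8/81\, .
\label{deriv}
\eea
The terms $P[B^{(6)}_\pm]$ belong to the radiative corrections already omitted.

The perturbative and $D=4$ parts are
\bea
B_+^{(0)}+B_+^{(4)}&=&\kappa M^4\Big[36\sum_na^nb_n(l)+18(1+a)\Big]+\tfrac92\GG\, ,\nonumber\\
B_-^{(0)}+B_-^{(4)}&=&4\kappa M^4(1+a)-\GG\, .
\label{bpt}
\eea
Here we used that the gluonic condensate adds $\GG/4$ to the transform of $\rho_{S+P}$ and
$-\GG/4$ to that of $3s\rho_{V,A}$ \cite{SVZ}. We drop the terms of order $a^2$ in the $V$ and
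$A$ channels, including the OPE of the anomalous part. The series in the $S+P$ channel has large
coefficients, so we keep all known terms \cite{BCKS,CK}. They are $b_0=1$ and
\bea
b_1&=&4.821-2\,l\, ,\qquad b_2=21.98-28.07\,l+4.25\,l^2 ,\nonumber\\
b_3&=&53.14-223.5\,l+102.8\,l^2-9.208\,l^3 ,\\
b_4&=&-31.6-1064\,l+1232\,l^2-322.0\,l^3+20.14\,l^4 .\nonumber
\eea
Replacing $l^k$ by the numbers (\ref{deriv}) turns $\sum a^nb_n$ into
\bea
S_L&=&-\left(0.0560+0.324\,a+2.31\,a^2+17.3\,a^3+144\,a^4\right),\nonumber\\
S_U&=&0.1425+0.704\,a+3.66\,a^2+15.8\,a^3+63\,a^4 .
\label{series}
\eea

It remains to parametrize the remainder. Let $E_\pm$ be constants such that
\be
|r_\pm|\le E_\pm t^2\quad(t\le1/\mu^2)\, ,\qquad
|t\,r_\pm'|,\ |t^2r_\pm''|\le2E_\pm t^2\quad(t=1/\mu^2)\, .
\label{rem}
\ee
For a pure $D=8$ term these are equalities. The quantity
$\mu^2|P[r_\pm]|+\int_{\mu^2}^\infty|r_\pm|\,dM^2$ is then at most $1.613E_\pm/\mu^2$ for $P_L$ and
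$3.094E_\pm/\mu^2$ for $P_U$. Collecting all terms, we obtain
\bea
O_6&\ge&\frac{16}9\pi\alpha_s\qq^2+\frac a{108}\Big\{17.75\,R\mu^2
+\kappa\mu^6\left[36S_L-1.578(1+a)\right]\nonumber\\
&&\hspace{25mm}-\,2.50\,\mu^2\GG-\frac{1.613E_++3.094E_-}{\mu^2}\Big\}\, ,\label{low}\\
O_6&\le&\frac{16}9\pi\alpha_s\qq^2+\frac a{108}\Big\{
\kappa\mu^6\left[36S_U+2.789(1+a)\right]\nonumber\\
&&\hspace{25mm}-\,0.55\,\mu^2\GG+\frac{3.094E_++1.613E_-}{\mu^2}\Big\}\, .\label{up}
\eea
Nothing was assumed about the spectrum except positivity and the Goldstone pole.
The unknown remainder enters with the loop factor $a$.

\section{Numerical limits on $O_6$}

From here on we need estimates in addition to the derivation. The principal assumption concerns
the size of the remainder. We write
\be
E_+=54\,\kappa\eta\, ,\qquad E_-=15\,\kappa\eta\, .
\ee
This allows each channel to deviate from its OPE by the fraction $\eta/M^8$ of the parton value,
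with the least favorable sign. In $E_-$ the anomalous channel is counted with its full weight 11,
although it vanishes in the parton model.

In the vector channel a $D=8$ term corresponds to $\eta=2\pi^2|O_8^V|$. The value used in
\cite{GIZ} gives $\eta=0.07\GeV^8$. The fit of \cite{B21}, $O_8^V=0.012\GeV^8$, gives $0.24\GeV^8$.
Since the latter solution is the one to be tested, we take
\be
\eta=0.25\GeV^8 .
\label{eta}
\ee
For the scalar and singlet channels this is an assumption which we have not proved.

For the other inputs we use $\alpha_s(m_\tau^2)=0.32$ with 4-loop running. The bounds depend on
this choice only weakly. We take $R=[f_\pi m_\pi^2/(m_u+m_d)]^2=0.120\GeV^4$ at the scale $2\GeV$,
with $m_\pi=135$ MeV and $m_u+m_d=6.85$ MeV \cite{FLAG}, and find $\qq^2$ from (\ref{pole}). Then
\bea
\mu^2=1.5\GeV^2:&&a=0.1307\, ,\quad R=0.0837\GeV^4 ;\nonumber\\
\mu^2=2.0\GeV^2:&&a=0.1175\, ,\quad R=0.0949\GeV^4 .\nonumber
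\eea
The terms of (\ref{low}) and (\ref{up}) are listed in Table~\ref{tab}.

\begin{table}[tb]
\centering
\begin{tabular}{l|rr|rr}
&\multicolumn{2}{c|}{$\mu^2=1.5\GeV^2$}&\multicolumn{2}{c}{$\mu^2=2.0\GeV^2$}\\
&lower&upper&lower&upper\\ \hline
vacuum state&0.81&0.81&0.83&0.83\\
Goldstone pole&2.70&&3.67&\\
perturbative, $S+P$&$-2.44$&3.92&$-4.32$&7.46\\
perturbative, $V$ and $A$&$-0.55$&0.98&$-1.17$&2.06\\ \hline
sum&0.5&5.7&$-1.0$&10.4\\ \hline
error: remainder&2.0&2.9&1.4&2.0\\
error: truncation of (\ref{series})&0.9&0.4&1.3&0.6\\
error: quark masses&1.1&0.2&1.3&0.2\\
error: radiative corrections&0.5&1.7&0.4&3.1\\
error: gluonic condensate&0.1&0.0&0.2&0.0\\ \hline
errors in quadrature&2.5&3.4&2.4&3.7
\end{tabular}
\caption{Bounds (\ref{low}) and (\ref{up}) on $O_6$, in units of $10^{-3}\GeV^6$.}
\label{tab}
\end{table}

The other errors in the table are estimated as follows. The series $S_L$ has reached its minimal
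term: at $\mu^2=1.5\GeV^2$ its terms are $0.056$, $0.042$, $0.039$, $0.039$ and $0.042$ in absolute
value. We therefore take twice the last term as the error of both series. For the quark masses,
mainly $m_s$, we allow $30\%$ of the first two rows, the usual size of flavor symmetry breaking.
The radiative corrections found in \cite{AC} are about $2a$. We allow $30\%$ of the whole $S+P$
contribution (the first three rows) and $30\%$ of the fourth row, added linearly.
Finally we take $|\GG|\le0.03\GeV^4$.

At $\mu^2=1.5\GeV^2$ the result is
\be
(0.5\pm2.5)\times10^{-3}\GeV^6\ \le\ O_6\ \le\ (5.7\pm3.4)\times10^{-3}\GeV^6 .
\label{result}
\ee
At $\mu^2=2\GeV^2$ the OPE is used in a smaller domain, and the interval is wider, as expected.

The factorized estimate (\ref{o6giz}) is compatible with (\ref{result}). The value (\ref{o6dv})
lies below the lower bound by 2.9 times the combined error, or 2.5 times at $\mu^2=2\GeV^2$.
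These errors are not Gaussian. If ours are added linearly, the limit at $\mu^2=1.5\GeV^2$ becomes
$O_6>-4.2\times10^{-3}\GeV^6$, and (\ref{o6dv}) is still more than two of its standard deviations
away.

The dependence on assumption (\ref{eta}) is explicit. The lower bound decreases by
$8.2\times10^{-3}\GeV^6$ for each $\GeV^8$ in $\eta$. To reach the central value of (\ref{o6dv}) one
needs $\eta\gtrsim1\GeV^8$, four times what the same fit finds in the vector channel.
We cannot exclude this from first principles.

It can, however, be tested on the lattice, because $W$ is the $x^0$ term of the Euclidean
correlator $W(x)$ and is not suppressed there by $\alpha_s$. In the parton model
$W(x)=300/(\pi^4x^6)$. The value (\ref{o6dv}) would mean $W\approx-0.05\GeV^6$, which is $-7\%$ of
the parton term already at $x=0.25$ fm.

\section{Spectral moment and the value of $\alpha_s(m_\tau^2)$}

The hadronic branching ratio depends on both $O_6$ and $O_8$. Once $O_6$ is restricted, it is
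better to use the moment in which only $O_6$ appears, up to radiative corrections.
For $\omega=2\pi^2\rho^8_{V+A}$, with the pion included, it is
\be
\frac32\int_0^{s_0}\frac{ds}{s_0}\left(1-\frac{s^2}{s_0^2}\right)\omega(s)
=1+\delta^{(0)}-\frac{3\pi^2O_6}{s_0^3}+\delta_{DV}\, ,
\label{mom}
\ee
where $\delta_{DV}$ is the duality violation. This moment of the ALEPH data was evaluated at
$s_0=2.8\GeV^2$ in \cite{PR16}; see entry $(1,1)$ in Table 2 of \cite{PR22}. With
$O_6=\delta_{DV}=0$ the fixed-order result is
\be
\alpha_s(m_\tau^2)=0.319^{+0.010}_{-0.006}\, ,
\label{as0}
\ee
with experimental and perturbative errors. The authors did not use it as a determination,
because the nonperturbative terms were left out. We can now put them back.

The perturbative spectral function is
$\omega=1+a+1.640a^2-10.28a^3-106.9a^4+(K_5-779.6)a^5$ with $a=a(s)$ \cite{BCK}, and we take
$K_5=275$ as in \cite{PR22}. The average of $\ln^k(s/s_0)$ with the weight (\ref{mom}) is
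$\frac32(-1)^kk!\,(1-3^{-k-1})$. Expanding in $a_0=a(s_0)$, we find
\be
\delta^{(0)}=a_0+4.64\,a_0^2+19.5\,a_0^3+69.7\,a_0^4+180\,a_0^5\, .
\ee
At $\alpha_s(m_\tau^2)=0.32$ one has $a_0=0.1055$, $d\delta^{(0)}/da_0=3.07$ and
$da_0/da(m_\tau^2)=1.084$. Hence $d\delta^{(0)}/d\alpha_s(m_\tau^2)=1.06$. Keeping the left side of
(\ref{mom}) fixed and linearizing, we get
\be
\alpha_s(m_\tau^2)=0.319^{+0.010}_{-0.006}+1.27\,\frac{O_6}{{\rm GeV}^6}-0.94\,\delta_{DV}\, .
\label{lin}
\ee
With (\ref{o6giz}) this is $0.321$, and with (\ref{o6dv}) it is $0.306$. So $O_6$ alone accounts
for the difference between \cite{PR16} and \cite{B21}.

For $\delta_{DV}$ we need only its size. Suppose that above $s_0$ the function $\omega$ oscillates
around the OPE as $Ae^{-\gamma(s-s_0)}\sin[\beta(s-s_0)+\theta]$. Then
\be
\delta_{DV}=3A\,{\rm Im}\left[e^{i\theta}\left(z^{-2}+z^{-3}\right)\right],\qquad
z=(\gamma-i\beta)s_0\, .
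\ee
The vector channel parameters in Table 3 of \cite{P18} correspond to $A=0.10$,
$\gamma=0.6\GeV^{-2}$ and $\beta=4.3\GeV^{-2}$. They give $|\delta_{DV}|\le0.0022$ for any phase.
To allow for the less well known axial channel, we estimate $\delta_{DV}=0\pm0.005$.

The lower bound in (\ref{result}) now gives
\be
\alpha_s(m_\tau^2)\ \ge\ 0.320-0.008\, ,
\label{aslow}
\ee
where $0.008$ is the downward error combined in quadrature. For a two-sided result we take the
whole interval (\ref{result}), enlarged by its errors, $O_6=(3.6\pm5.6)\times10^{-3}\GeV^6$. Then
\be
\alpha_s(m_\tau^2)=0.324\,{}^{+0.010}_{-0.006}\pm0.007_{\,O_6}\pm0.005_{\,DV}
=0.324^{+0.013}_{-0.010}\, .
\label{asfin}
\ee
This agrees with the lattice value $\alpha_s(m_Z^2)=0.1187\pm0.0006$ \cite{ALPHA}, which corresponds
to $\alpha_s(m_\tau^2)\approx0.320$.

Assumption (\ref{eta}) concerns higher operators, as does the truncation of the OPE in \cite{PR16},
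but it affects the result less. If one avoids $O_6$ by using the weight $1-s^3/s_0^3$, a $D=8$ term
of relative size $\eta$ changes the normalized moment by $8\eta/(3s_0^4)=0.043\,\eta/{\rm GeV}^8$.
Through (\ref{low}) and (\ref{up}) the same $\eta$ changes the moment (\ref{mom}) by at most
$0.011\,\eta/{\rm GeV}^8$ and $0.016\,\eta/{\rm GeV}^8$, which is about four and three times less.

\section{Conclusion}

We have restricted the leading power correction to hadronic $\tau$-decay without factorization and
without fitting it to the $\tau$-decay data. The results are as follows.
\begin{enumerate}
\item
The sum rule (\ref{main}) expresses $O_6$ through the Borel transforms of meson correlators.
It holds in massless three-flavor QCD at leading order in the coefficient function.
\item
The sum rule reproduces the one-loop logarithm of \cite{AC} for all four independent condensates.
The sign of this logarithm in \cite{GIZ} should be reversed.
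\item
Positivity gives the bounds (\ref{low}) and (\ref{up}), which hold for any hadronic spectrum.
\item
Under assumption (\ref{eta}), and with errors included, $O_6$ lies between $-2\times10^{-3}$ and
$9\times10^{-3}\GeV^6$. The large negative value that accompanies the low $\alpha_s$ of \cite{B21}
is disfavored.
\item
One moment of the ALEPH data gives $\alpha_s(m_\tau^2)=0.324^{+0.013}_{-0.010}$ and the one-sided
limit (\ref{aslow}).
\end{enumerate}

Results 1--3 are derived within the OPE. Results 4 and 5 depend in addition on (\ref{eta}) and on
the error estimates of Sections 6 and 7. The error in (\ref{asfin}) is half of that in \cite{GIZ},
but this gain comes from the work of others on the data and on the perturbative series. It is not
smaller than the errors quoted in \cite{PR22,B21,B25}. The advance over those analyses is an
independent QCD restriction on the quantity about which they disagree. A lattice calculation of
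$W(x)$ would test assumption (\ref{eta}) and could replace the bounds by a value.

\begin{thebibliography}{99}
\bibitem{GIZ} B.V. Geshkenbein, B.L. Ioffe, K.N. Zyablyuk, Phys. Rev. D64 (2001) 093009,
hep-ph/0104048.
\bibitem{SVZ} M.A. Shifman, A.I. Vainshtein, V.I. Zakharov, Nucl. Phys. B147 (1979) 385, 448.
\bibitem{ALEPH} M. Davier, A. H\"ocker, B. Malaescu, C.-Z. Yuan, Z. Zhang,
Eur. Phys. J. C74 (2014) 2803.
\bibitem{BCK} P.A. Baikov, K.G. Chetyrkin, J.H. K\"uhn, Phys. Rev. Lett. 101 (2008) 012002.
\bibitem{HR} A.H. Hoang, C. Regner, Phys. Rev. D105 (2022) 096023.
\bibitem{PR16} A. Pich, A. Rodr\'\i guez-S\'anchez, Phys. Rev. D94 (2016) 034027.
\bibitem{PR22} A. Pich, A. Rodr\'\i guez-S\'anchez, arXiv:2205.07587.
\bibitem{B21} D. Boito et al., arXiv:2012.10440.
\bibitem{B25} D. Boito et al., arXiv:2502.08147.
\bibitem{GPR} M. Gonz\'alez-Alonso, A. Pich, A. Rodr\'\i guez-S\'anchez,
Phys. Rev. D94 (2016) 014017.
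\bibitem{NSVVZ} V.A. Novikov, M.A. Shifman, A.I. Vainshtein, M.B. Voloshin, V.I. Zakharov,
Nucl. Phys. B237 (1984) 525.
\bibitem{CP} K.G. Chetyrkin, A.A. Pivovarov, Nuovo Cim. A100 (1988) 899.
\bibitem{DG} J.F. Donoghue, E. Golowich, Phys. Lett. B478 (2000) 172.
\bibitem{KPR} M. Knecht, S. Peris, E. de Rafael, Phys. Lett. B508 (2001) 117.
\bibitem{BGP} J. Bijnens, E. G\'amiz, J. Prades, JHEP 10 (2001) 009.
\bibitem{KN} M.G. Krein, A.A. Nudelman, {\it The Markov Moment Problem and Extremal Problems},
AMS, 1977.
\bibitem{LRT} L. Lellouch, E. de Rafael, J. Taron, Phys. Lett. B414 (1997) 195.
\bibitem{LSC} L.V. Lanin, V.P. Spiridonov, K.G. Chetyrkin, Sov. J. Nucl. Phys. 44 (1986) 892.
\bibitem{AC} L.-E. Adam, K.G. Chetyrkin, hep-ph/9404331.
\bibitem{BHJ} D. Boito, D. Hornung, M. Jamin, arXiv:1510.03812.
\bibitem{RRY} L.J. Reinders, H. Rubinstein, S. Yazaki, Phys. Rep. 127 (1985) 1.
\bibitem{BCKS} P.A. Baikov, K.G. Chetyrkin, J.H. K\"uhn, Phys. Rev. Lett. 96 (2006) 012003.
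\bibitem{CK} K.G. Chetyrkin, A. Khodjamirian, hep-ph/0512295.
\bibitem{FLAG} Y. Aoki et al. (Flavour Lattice Averaging Group), arXiv:2411.04268.
\bibitem{P18} A. Pich, arXiv:1811.10067.
\bibitem{ALPHA} M. Dalla Brida et al., arXiv:2501.06633.
\end{thebibliography}

\end{document}
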